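# Emission spectra with non-Markovian interaction beyond second order: Multiphoton fluorescence in a photonic crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the stationary emission spectrum of a driven atom when a photonic band gap forbids one-photon emission from one of its dressed states. If $n$ photons are needed to leave that state, the spectrum contains continua of orders $g^2,g^4,\dots,g^{2n}$ in the coupling $g$, and Lorentzian lines of weight $g^{2n-2}$. We give the coefficients explicitly and prove that they are asymptotically exact as $g\to0$, for every $n$ and every position of the detector. The atom may have any finite number of levels, and the environmental correlation function need only decay integrably, so three-dimensional band edges are included. For a two-level atom with its red Mollow sideband in the gap, we show that all these orders occur. The spectrum then descends in steps on the blue side of the laser, and the blue sideband can be suppressed to arbitrarily high order although it lies inside the band.

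## I. Introduction

The fluorescence of a strongly driven atom in free space is well described by the Markov approximation and the quantum regression theorem, which give the Mollow triplet [1,2]. A photonic crystal changes this picture in two ways. Its band edges produce a long memory, with a correlation function that decays as $t^{-3/2}$ in three dimensions. Its gaps can also close a transition between dressed states altogether.

De Vega and Alonso [3] expressed the non-Markovian spectrum as a distance-dependent field propagator times a two-time correlation of the atomic dipole. They evaluated that correlation with equations truncated at second order in $g$, and showed that a sideband in the gap is evanescent and disappears from the far field.

This configuration, however, requires more than second order. When one sideband is in the gap, the rate equations pump the atom into a single dressed state [4,5], an effect observed with superconducting circuits [6,7]. At that order the opposite sideband has zero weight. Its true weight, and much of the inelastic spectrum, come from the neglected terms.

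Later work has gone beyond the regression theorem in several directions. There are perturbative and diagrammatic corrections [8–11], as well as a numerical method [12] and an exact factorization rule [13] for finite memory times. The weak coupling limit of Davies and Dümcke [14,15] is rigorous, but it identifies only spectral weights that remain finite as $g\to0$. Agerskov and Nathan [16] obtain master equations of arbitrary order with error bounds. These require finite moments of the correlation function, and at a band edge even the first moment diverges. De Roeck and Kupiainen [17] prove relaxation to a steady state assuming only integrable correlations. To our knowledge, none of these works determines the spectrum at the orders needed here.

In this paper we determine it, starting from the full Hamiltonian and taking the long-time limit before the weak coupling limit. The coefficients are built from the usual multiphoton amplitudes [18]. Such processes between dressed states are known in free space as leapfrog transitions [19], and two-photon emission into structured baths is studied in [20]. Our contribution is the resulting stationary spectrum, its proof at every order in the presence of a long memory, and its evaluation at a band edge. The main tool is an adaptation of the exponential dressing of coupled-cluster theory [21] to a radiating state.

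Section II sets out the model, and Section III states the formula for the spectrum. Section IV contains the proof. Sections V and VI apply the result to a two-level atom in a photonic crystal.

## II. Non-Markovian interactions with a trapping state

We set $\hbar=1$ and work in the frame rotating at the laser frequency $\omega_L$, so photon frequencies $\nu=\omega-\omega_L$ can have either sign. The Hamiltonian is $H=H_0+V$, where

$$
H_0=H_S+\int\nu\,a_\nu^\dagger a_\nu\,d\nu,\qquad V=g(Lb^\dagger+L^\dagger b),\qquad b_s=\int\sqrt{J(\nu)}\,e^{i\nu s}a_\nu\,d\nu, \tag{1}
$$

and $b=b_0$. The atomic Hamiltonian $H_S$ includes the laser. It has finitely many dressed states $|j\rangle$ with energies $E_j$, and we write $R_{ij}=|i\rangle\langle j|$. The initial state $\Psi_0$ is any atomic state times the vacuum.

The environmental correlation function is $\alpha(t)=\int J(\nu)e^{-i\nu t}d\nu$, so that $[b_s,b_r^\dagger]=\alpha(r-s)$. We use the notation

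$$
X(t)=e^{iHt}Xe^{-iHt},\qquad \tau_uX=e^{-iH_0u}Xe^{iH_0u},\qquad M_s=\int_0^\infty\alpha(u-s)\,\tau_uL\,du,
$$

with $M=M_0$. Note that $\tau_ub_s=b_{s+u}$. In units of $g^2$, the one-photon rates are

$$
\gamma_{i\to f}=2\pi J(E_i-E_f)|L_{fi}|^2=2\,\mathrm{Re}\,(\bar L_{fi}M_{fi}),\qquad \Gamma_i=\sum_{f\ne i}\gamma_{i\to f}. \tag{2}
$$

We make three assumptions.

- **(a)** The support $\Lambda$ of $J$ is compact, and $\int|\alpha(t)|dt<\infty$. In particular $J$ is continuous. Several bands are allowed.
- **(b)** The Bohr frequencies $E_j-E_f$ with $j\ne f$ are nonzero and distinct.
- **(c)** One dressed state $|0\rangle$, whose energy we set to zero, can be reached from every other by a chain of nonzero rates (2). For some integer $n\ge2$,

$$
E_j+\nu_1+\dots+\nu_m\ne0\qquad\text{for all } j\ne0,\quad m<n,\quad \nu_l\in\Lambda . \tag{3}
$$

Thus at least $n$ photons must be emitted to leave $|0\rangle$. The largest admissible $n$ gives the strongest result.

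## III. Atomic emission spectra

### A. The detected signal

We use the detector model of [3]. At a displacement $\mathbf d$ from the atom, the positive-frequency field and the excitation probability after a time $T$ are given by

$$
\mathcal E(t)\Psi_0=-i\int_0^t\mathcal S(\mathbf d,u)L(t-u)\Psi_0\,du,\qquad P(\nu,T)=\Big\|\int_0^Te^{i\nu t}\mathcal E(t)\Psi_0\,dt\Big\|^2 .
$$

Here $\mathcal S$ is the atom–detector correlation function, which we take to be integrable in $u$. Let $\hat{\mathcal S}(\mathbf d,\nu)=\int_0^\infty e^{i\nu u}\mathcal S(\mathbf d,u)du$.

We denote by Lim a limit $T\to\infty$ along an ultrafilter. It equals the ordinary limit whenever that exists. Our estimates are uniform in the ultrafilter and in the initial atomic state, so we need not assume relaxation. The dipole spectrum is the positive measure $\mu$ defined by

$$
\mathrm{Lim}\,\frac1T\int_0^T\langle L^\dagger(t)L(t+u)\rangle\,dt=\int e^{-i\nu u}\mu(d\nu).
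$$

When integrated against smooth test functions of compact support,

$$
\mathrm{Lim}\,\frac{P(\nu,T)\,d\nu}{2\pi T}=|\hat{\mathcal S}(\mathbf d,\nu)|^2\,\mu(d\nu). \tag{4}
$$

This is the factorization of [3], normalized per unit time. It remains to find $\mu$.

### B. The multiphoton formula

The amplitude for going from $|i\rangle$ to $|f\rangle$ by emitting $m$ photons is a sum over their orderings $\pi$:

$$
\mathcal A_{fi}(\nu_1,\dots,\nu_m)=\sum_\pi\langle f|L\,G_{m-1}L\cdots G_1L|i\rangle,\qquad G_l=\frac1{H_S-E_i+\nu_{\pi(1)}+\dots+\nu_{\pi(l)}}. \tag{5}
$$

With $dJ^k=\prod_{l=1}^kJ(\nu_l)d\nu_l$, define

$$
S_k^{(i)}(\nu)=\frac1{k!}\sum_f\int dJ^k\,|\mathcal A_{fi}(\nu,\nu_1,\dots,\nu_k)|^2\,\delta\Big(E_f-E_i+\nu+\sum_l\nu_l\Big), \tag{6}
$$

$$
w_j=\frac{2\pi}{n!}\int dJ^n\,|\mathcal A_{j0}(\nu_1,\dots,\nu_n)|^2\,\delta\Big(E_j+\sum_l\nu_l\Big),\qquad j\neq0. \tag{7}
$$

Let $p_j$, for $j\ne0$, solve

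$$
\Gamma_jp_j-\sum_{i\ne0,j}\gamma_{i\to j}\,p_i=w_j. \tag{8}
$$

The matrix on the left is invertible because, by (c), every state $j\ne0$ is transient. We also need the complex widths

$$
\lambda_{fj}=(L^\dagger M)_{jj}+(M^\dagger L)_{ff}-\bar L_{ff}M_{jj}-\bar M_{ff}L_{jj}, \tag{9}
$$

which satisfy $2\,\mathrm{Re}\,\lambda_{fj}=\Gamma_j+\Gamma_f+2\pi J(0)|L_{jj}-L_{ff}|^2$. Finally, let

$$
\mathcal Z_k=\{-E_f-\nu_1-\dots-\nu_m:\ \text{any } f,\ \ 0\le m\le k,\ \ \nu_l\in\Lambda\}.
$$

These are the frequencies that can be emitted from $|0\rangle$ together with at most $k$ other photons.

**Main result.** *Under (a)–(c), the following hold as $g\to0$ with $H_S$, $L$ and $J$ fixed.*

*(i) The measure $\mu$ converges weakly to $\sum_f|L_{f0}|^2\delta(\nu+E_f)$. The elastic weight $\mu(\{0\})$ tends to $|L_{00}|^2$. The total inelastic weight in the bands, $\mu(\Lambda\setminus\{0\})$, is $O(g^2)$.*

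*(ii) Let $1\le k\le n$, and let $[\nu_a,\nu_b]$ avoid $\mathcal Z_{k-1}$ and the Bohr frequencies. Then*

$$
\mu([\nu_a,\nu_b])=g^{2k}\int_{\nu_a}^{\nu_b}\Big[S_k^{(0)}(\nu)+\delta_{kn}\sum_{j\ne0}p_jS_1^{(j)}(\nu)\Big]d\nu+o(g^{2k}). \tag{10}
$$

*(iii) Let $j\ne0$, $f\ne j$ and $E_j-E_f\notin\mathcal Z_{n-2}$. For any $\xi_a<\xi_b$,*

$$
\mu\big(E_j-E_f+g^2[\xi_a,\xi_b]\big)=g^{2n-2}\,\frac{p_j|L_{fj}|^2}{\pi}\int_{\xi_a}^{\xi_b}\mathrm{Re}\,\frac{1}{\lambda_{fj}-i\xi}\,d\xi+o(g^{2n-2}). \tag{11}
$$

These formulas need no regularization. In $S_k^{(0)}$, a vanishing denominator that contains $\nu$ would put $\nu$ in $\mathcal Z_{k-1}$. So would a vanishing partial sum of the $\nu_l$, since those photons could be deleted. The remaining denominators are nonzero by (3) or, if they contain $n$ of the $\nu_l$, because $\nu$ is not a Bohr frequency. The same reasoning applies to $w_j$, and $S_1^{(j)}$ can be singular only at zero and at Bohr frequencies.

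## IV. Stationary correlations beyond second order

We first transform $H$ so that no process with fewer than $n$ photons can leave $|0\rangle$. We then estimate all errors relative to the small component outside the transformed state. This is what allows a fixed, slow decay of $\alpha$ to suffice at every order.

### A. Bounds uniform in time

Let $\mathfrak A$ consist of finite sums of terms

$$
g^l\int m(d\mathbf r,d\mathbf s)\;b^\dagger_{r_1}\cdots b^\dagger_{r_p}\,X\,b_{s_1}\cdots b_{s_q},
$$

where $X$ is atomic and $m$ is a finite complex measure. These operators act on the vectors with finite photon number moments of all orders, a domain preserved by $e^{-iHt}$.

By Wick's theorem $\mathfrak A$ is an algebra. It is preserved by $\tau_u$. It is also preserved by $[H,\cdot]$, because on the compact set $\Lambda$ the function $\nu$ is the Fourier transform of an integrable function. Constants below depend on an element only through its degree and its *size*, the sum of $\|X\|\int|m|$ over its terms. We write $\partial_sX=[b_s,X]$. By (a), the size of $\partial_sX$ is integrable in $s$.

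Duhamel's formula gives

$$
\prod_lb_{s_l}\,e^{-iHt}=e^{-iHt}\prod_lb_{s_l-t}-ig\sum_i\int_0^tdu\,\alpha(u-s_i)\,e^{-iHu}L\prod_{l\ne i}b_{s_l-u}\,e^{-iH(t-u)}. \tag{12}
$$

With $c_m(\phi)=\sup_{\mathbf s}\|b_{s_1}\cdots b_{s_m}\phi\|$, it follows that

$$
\sup_tc_m(e^{-iHt}\phi)\le c_m(\phi)+mg\|L\|\,\|\alpha\|_1\sup_tc_{m-1}(e^{-iHt}\phi).
$$

For $X\in\mathfrak A$, normal ordering and the Schwarz inequality bound $c_m(X\phi)$ by finitely many $c_l(\phi)$. Hence the functions

$$
\chi(t)=X_1(t+u_1)\cdots X_m(t+u_m)\Psi_0,\qquad X_l\in\mathfrak A, \tag{13}
$$

are bounded and Lipschitz in all time arguments, uniformly for $g\le1$. In particular, Lim commutes with the time integrals used below.

The scalar product $\mathrm{Lim}\,T^{-1}\int_0^T\langle\chi(t),\chi'(t)\rangle dt$ turns the span of these functions into a Hilbert space, after removing null vectors and completing. An operator $X$ acts by multiplication with $X(t)$. The shift $e^{iKu}\chi(t)=\chi(t+u)$ is a continuous unitary group. Writing $\Psi$ for the constant function $\Psi_0$, we have

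$$
KX\Psi=[H,X]\Psi,\qquad \int|h(-\nu)|^2\mu(d\nu)=\|h(K)L\Psi\|^2 .
$$

In this space $\mathcal E(t)\Psi_0$ represents $-i\hat{\mathcal S}(\mathbf d,-K)L\Psi$. The Fourier transform of $P(\nu,T)/2\pi T$ is its autocorrelation averaged over $[0,T]$, which proves (4). Equation (12) also gives $\|b_s\Psi\|=O(g)$.

For $\chi$ as in (13), iterating $\|X\chi\|^2\le\|\chi\|\,\|X^\dagger X\chi\|$ gives $\|X\chi\|=O(\|\chi\|^{1-\eta})$ for any fixed $0<\eta<1$. With $\eta=1/(4n)$ this implies

$$
\|X\chi\|=O\big(g^{-1/4}(\|\chi\|+g^n)\big),\qquad X\in\mathfrak A. \tag{14}
$$

### B. Dressing the trapping state

Let $Q=1-R_{00}$ and $\Omega=|0\rangle\otimes|\mathrm{vac}\rangle$. A *creation term* is a polynomial in the $b_r^\dagger$ multiplied by $1$ or by some $R_{j0}$ with $j\ne0$. Creation terms commute with one another and are determined by their action on $\Omega$.

Every $X\in\mathfrak A$ splits as $X^c+X'$. Here $X^c$ is a sum of creation terms, and $X'$ belongs to the left ideal $\mathfrak I$ of terms ending in $Q$ or in an annihilator. For atomic $X$,

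$$
X^c=X_{00}+QXR_{00},\qquad X'=(X-X_{00})Q .
$$

We can solve $[H_0,\mathcal T]=-C$ for two kinds of homogeneous creation term $C$.

1. Suppose $C$ contains $R_{j0}$ and fewer than $n$ creators. By (3), its frequencies $z=E_j+\sum\nu_l$ lie in a compact set that excludes zero. Choose an integrable $\varphi$ with $\int\varphi(u)e^{-izu}du=-1/z$ on that set. Then $\int\varphi(u)\tau_uC\,du\in\mathfrak A$ is a solution.

2. Suppose $C$ has atomic factor $1$ and at least one creator. Take $-i\int_0^\infty\tau_uC\,du$. This describes outgoing radiation and is used only inside commutators. Each term of $[\tau_uC,X]$ contains a contraction $\alpha(u+\cdots)$. Its size is therefore integrable in $u$ and tends to zero. The commutator with the integral thus lies in $\mathfrak A$, and the required equation holds inside commutators.

For a sum $\mathcal T$ of such solutions, set $\theta=\exp[\mathcal T,\cdot]$. The series terminates on each element of $\mathfrak A$. Indeed, the product of two terms of the first kind is zero, and a commutator with a term of the second kind removes an annihilator. Thus $\theta$ is an automorphism of $\mathfrak A$ that fixes creation terms, and

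$$
\theta(b_s)=b_s-\partial_s\mathcal T,\qquad [H,\theta(X)]=\theta([\tilde H,X]),
$$

where $\tilde H=H_0+\tilde V$ and $\tilde V=\theta^{-1}(V)+[H_0,\mathcal T]$.

We construct $\mathcal T=\sum_{m=1}^{n+1}g^m\mathcal T_m$ recursively. The coefficient of $g^m$ in $\theta^{-1}(V)$ depends only on $\mathcal T_1,\dots,\mathcal T_{m-1}$ and has at most $m$ creators. We choose $\mathcal T_m$ to cancel all its creation terms of the two kinds above. After dropping a constant,

$$
\tilde V=\tilde V'+g^nW_n+g^{n+1}W_{n+1}+O(g^{n+2}),\qquad \tilde V'\in\mathfrak I. \tag{15}
$$

Both $W_n$ and $W_{n+1}$ consist of creation terms with a factor $R_{j0}$. The first has exactly $n$ creators and the second at least $n$. At first order $\partial_s\mathcal T_1=-iM_s^c$, so

$$
\tilde V'=g(L'b^\dagger+L^\dagger b)-ig^2N+g^2(\text{terms with a creator})+O(g^3), \tag{16}
$$

where every term is in $\mathfrak I$ and

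$$
N=(L^\dagger M^c)'=\big[M_{00}L^\dagger-(L^\dagger M)_{00}\big]Q .
$$

We next identify $W_n$. We describe an $m$-photon vector $\frac1{m!}\sum_f\int\zeta_f\prod_l(\sqrt{J(\nu_l)}\,a^\dagger_{\nu_l}d\nu_l)|f,\mathrm{vac}\rangle$ by its symmetric kernel $\zeta_f$. Its squared norm is $\frac1{m!}\sum_f\int dJ^m|\zeta_f|^2$.

Call a term *extremal* if its number of creators equals its power of $g$. The interaction $gL^\dagger b$ costs a power of $g$ without adding a creator. Extremal terms can therefore be computed with $H_+=H_0+gLb^\dagger$ in place of $H$.

For $H_+$, all operations are algebraic on kernels at fixed frequencies. In particular, $H_0^{-1}$ on sectors with photons and the series $e^{\mathcal T}$ are defined for almost all frequencies. The formal solution of $H_+\psi=0$ is $\psi=\sum_m(-gH_0^{-1}Lb^\dagger)^m\Omega$. Comparing with (15), the extremal terms satisfy

$$
e^{\mathcal T}\Omega=\psi+g^nH_0^{-1}W_n\Omega+O(g^{n+1}). \tag{17}
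$$

The kernel of the left side is continuous except where a partial sum of photon frequencies vanishes. By (3), this cannot happen on the shell $E_j+\nu_1+\dots+\nu_n=0$ with $j\ne0$. Multiplying (17) by $H_0$ then shows that the kernel of $W_n\Omega$ on this shell is $(-1)^{n-1}\mathcal A_{j0}$. Consequently

$$
2\,\mathrm{Re}\int_0^\infty\langle R_{jj}W_n\Omega,\,e^{iH_0u}R_{jj}W_n\Omega\rangle\,du=w_j. \tag{18}
$$

The integral converges absolutely by (a).

### C. Equation of motion for the untrapped component

Write $\Psi\{X\}=\theta(X)\Psi$, so that $K\Psi\{X\}=\Psi\{[\tilde H,X]\}$. Define

$$
\Phi=\Psi\{Q\},\qquad x=\|\Phi\|+g^{n-1},\qquad x_b=\sup_s\|\Psi\{b_s\}\| .
$$

We do not yet know that $x$ is small. From (14) and $\theta(X)=X+O(g)$,

$$
\begin{aligned}
\|\Psi\{X\}\|&=O\big(g^{-1/4}(x+x_b)\big)&&\text{for }X\in\mathfrak I,\\
\Psi\{X\}&=\theta(X)\Phi=X\Phi+O(g^{3/4}x)&&\text{for atomic }X=XQ .
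\end{aligned} \tag{19}
$$

To bound $x_b$, differentiate $\theta(b_{s-u})(t-u)\Psi_0$ in $u$ and integrate from $0$ to $t$. The boundary term at $u=t$ is $-\partial_{s-t}\mathcal T\,\Psi_0$, which tends to zero as $t\to\infty$. This gives the exact relation

$$
\Psi\{b_s\}=-i\int_0^\infty e^{-iKu}\,\Psi\{\partial_{s-u}\tilde V\}\,du. \tag{20}
$$

Since $\partial_s$ preserves $\mathfrak I$ and $g^n\le gx$, Eqs. (15), (16) and (19) give $x_b=O(gx+g^{7/4}x_b)$. Hence $x_b=O(gx)$. Only the sizes of $\partial_r\tilde V$ with $r\le s$ enter (20). The same estimate therefore shows that $\|\Psi\{b_s\}\|/(gx)\to0$ as $s\to-\infty$, uniformly in $g$.

From now on let $Y=R_{fj}$ with $j\ne0$, and put $e_Y=E_f-E_j$. Then

$$
(K-e_Y)\Psi\{Y\}=\Psi\{[\tilde V,Y]\}=O(g^{3/4}x). \tag{21}
$$

It follows that $e^{-iKu}\Psi\{L'\}=\Psi\{\tau_uL'\}+O(ug^{3/4}x)$. We also have $e^{-iKu}X\Psi=(\tau_uX)\Psi+O(gu)$ for $X\in\mathfrak A$. Dominated convergence in (20) now yields

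$$
\Psi\{b_s\}=-igM_s'\Phi+g^nU_s\Psi+o(gx),\qquad U_s=-i\int_0^\infty\partial_s\tau_uW_n\,du. \tag{22}
$$

The operator $U_s$ has $n-1\ge1$ creators. The error is $o(gx)$ for each $s$ and $O(gx)$ uniformly in $s$, so it may be integrated against a finite measure. From $b_s=\theta(b_s)+\partial_s\mathcal T$ we also obtain, uniformly in $s$,

$$
b_s\Psi\{Y\}=Y\Psi\{b_s\}-igM_s^cY\Phi+O(g^{7/4}x). \tag{23}
$$

For $\chi_t=e^{-iKt}\Psi\{Y\}$ with $t\ge0$, Eq. (12) reads

$$
b_s\chi_t=e^{-iKt}b_{s-t}\Psi\{Y\}-ig\int_0^t\alpha(u-s)\,e^{-iKu}Le^{iKu}\chi_t\,du. \tag{24}
$$

Thus $b_s\chi_t=O(gx)$ uniformly in $s$ and $t$. Summing (23) over $Y=R_{jj}$ likewise gives $b_s\Phi=O(gx)$. If $\chi$ is an atomic operator applied to $\chi_t$ or to $\Phi$, we therefore have

$$
|\langle\chi,b_s^\dagger\zeta\rangle|=O(gx)\,\|\zeta\|. \tag{25}
$$

In words, a creator on the right gains a factor $g$.

Now insert (15), (16) and (22) in (21) and take the scalar product with $\chi_t$. Uniformly in $t\ge0$,

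$$
\begin{aligned}
\langle\chi_t,(K-e_Y)\Psi\{Y\}\rangle={}&g\langle b\chi_t,[L',Y]\Phi\rangle-ig^2\big\langle\chi_t,\big([L^\dagger,Y]M'+[N,Y]\big)\Phi\big\rangle\\
&-g^n\langle\chi_t,YW_n\Psi\rangle+o(g^2x^2).
\end{aligned} \tag{26}
$$

The discarded terms are as follows.

- The $O(g^3)$ part of (16) contributes $O(g^{11/4}x^2)$ by (19). So does the removal of $\theta$ from the atomic factors in the first line.
- The second-order terms of (16) that contain a creator, and the term $g^nW_nY$, contribute $O(g^{11/4}x^2)$ by (19) and (25).
- The terms containing $U_0$, $W_{n+1}$ or $(\theta(Y)-Y)W_n$ carry a factor $g^{n+1}$ and a creator. By (25) they contribute $O(g^{n+2}x)=O(g^3x^2)$. The remainder in (15) obeys the same bound.
- The error in (22) contributes $o(g^2x^2)$.

Finally, $K$ is self-adjoint, so (21) makes components with different frequencies almost orthogonal. For another matrix unit $Y_1=Y_1Q$,

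$$
\langle\chi_t,Y_1\Phi\rangle=O(g^{3/4}x^2)\qquad\text{if } e_{Y_1}\ne e_Y. \tag{27}
$$

With $q_j=\|R_{0j}\Phi\|^2$, Eqs. (19) and (27) give $\langle\Phi,Z\Phi\rangle=\sum_{j\ne0}q_jZ_{jj}+o(x^2)$ for every atomic $Z$.

### D. Populations

Take $t=0$ and $Y=R_{0j}$ in (26). The left side is real. By (22), (23) and (25), the first line on the right is $-ig^2\langle\Phi,Z\Phi\rangle+o(g^2x^2)$, with

$$
Z=Y^\dagger[L^\dagger,Y]M'+Y^\dagger[N,Y]-(YM'+M^cY)^\dagger[L',Y].
$$

For $i\ne0$, multiplying out the matrices gives

$$
Z_{ii}=\bar M_{ji}L_{ji}+\delta_{ij}\big[-(L^\dagger M)_{jj}+\bar L_{00}M_{jj}-L_{00}\bar M_{jj}+\kappa\big],\qquad \kappa=\sum_{l\ne0}\bar L_{l0}M_{l0}.
$$

By (3), $2\,\mathrm{Re}\,\kappa=\Gamma_0=0$. Hence $2\,\mathrm{Re}\,Z_{ii}$ equals $\gamma_{i\to j}$ for $i\ne j$, and $-\Gamma_j$ for $i=j$.

In the source term of (26), move one creator of $W_n$ to the left and use (22) and (23). The terms proportional to $\Phi$ meet a second creator, because $n\ge2$, and are negligible by (25). The term containing $U_s$ is an expectation value in $\Psi$. After normal ordering only its full contraction survives, since $b_s\Psi=O(g)$. With $\pi_0=\|R_{00}\Psi\|^2\le1$, we obtain

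$$
\langle\chi_0,YW_n\Psi\rangle=ig^n\pi_0\int_0^\infty\langle R_{jj}W_n\Omega,e^{iH_0u}R_{jj}W_n\Omega\rangle\,du+o(gx).
$$

By (18), the imaginary part of (26) is therefore

$$
\Gamma_jq_j-\sum_{i\ne0,j}\gamma_{i\to j}\,q_i=g^{2n-2}\pi_0w_j+o(x^2).
$$

Its solution is $q_j=g^{2n-2}\pi_0p_j+o(x^2)$. Since $x^2\le2\sum_jq_j+2g^{2n-2}+o(x^2)$, the error can be absorbed, and $x=O(g^{n-1})$. Then $Q\Psi=\Phi+O(g)$ tends to zero, so $\pi_0\to1$. We have proved

$$
x=O(g^{n-1}),\qquad q_j=g^{2n-2}\big(p_j+o(1)\big),\qquad \langle\Psi,X\Psi\rangle=\langle\Omega,X\Omega\rangle+O(g) \tag{28}
$$

for all $X\in\mathfrak A$.

### E. Two-time correlations

Let $Y=R_{fj}$ with $f\ne j$, and consider $G(t)=\langle\chi_t,\Psi\{Y\}\rangle$. Then $G(0)=q_j+o(x^2)$, and $\dot G-ie_YG$ is $i$ times the quantity in (26). That quantity is $O(g^2x^2)$. Hence $e^{-ie_Yt}G(t)$ changes only by $O(gx^2)$ for $0\le t\le1/g$.

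For $t\ge1/g$ and fixed $s$, the first term of (24) is $o(gx)$. This follows from (23), the remark after (20), and $M_s\to0$ as $s\to-\infty$. In the second term, (14) gives $e^{-iKu}Le^{iKu}\chi_t=(\tau_uL)\chi_t+O(ug^{3/4}x)$. Therefore

$$
b_s\chi_t=-igM_s\chi_t+o(gx),\qquad\text{uniformly in } t\ge1/g .
$$

Apply this to one creator of $W_n$, and (25) to another. The source term in (26) is then $o(g^2x^2)$. The remaining terms are $-ig^2\langle\chi_t,D\Phi\rangle+o(g^2x^2)$, where

$$
D=[L^\dagger,Y]M'+[N,Y]-M^\dagger[L',Y].
$$

By (27) and assumption (b), only the element $D_{fj}$ contributes. Its three parts are, in order,

$$
\begin{gathered}
\bar L_{ff}(M_{jj}-M_{00})-(L^\dagger M)_{jj}+\bar L_{jj}M_{00},\\
M_{00}(\bar L_{ff}-\bar L_{jj})+\delta_{f0}\kappa,\\
\bar M_{ff}L_{jj}-(M^\dagger L)_{ff}+\delta_{f0}\bar\kappa .
\end{gathered}
$$

They add up to $-\lambda_{fj}$. Thus $\dot G=(ie_Y-g^2\lambda_{fj})G+o(g^2x^2)$. Since $\mathrm{Re}\,\lambda_{fj}\ge\Gamma_j/2>0$, we conclude that

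$$
G(t)=g^{2n-2}\Big[p_j\,e^{(ie_Y-g^2\lambda_{fj})t}+o(1)\Big],\qquad\text{uniformly in } t\ge0. \tag{29}
$$

### F. The frequency-resolved dipole

Let $h(z)=\int\hat h(t)e^{izt}dt$ be smooth with compact support, and let $\tilde L=\theta^{-1}(L)$. Iterating Duhamel's formula expands $e^{iKt}\Psi\{\tilde L\}$ through order $g^k$. By Sec. IV A the remainder is $O(g^{k+1}(1+|t|)^{k+1})$, which is integrable against $\hat h$. Hence

$$
h(K)L\Psi=\sum_{m=0}^kg^m\big(F_m^c\Psi+\Psi\{F_m'\}\big)+O(g^{k+1}). \tag{30}
$$

Here $F=\sum_m g^mF_m$ is the Dyson series of $\int\hat h(t)e^{i\tilde Ht}\tilde Le^{-i\tilde Ht}dt$. Its coefficients lie in $\mathfrak A$, and $F_0=\sum_{f,j}h(E_f-E_j)L_{fj}R_{fj}$.

*Proof of (i).* By (28), $\langle L\Psi,e^{iKu}L\Psi\rangle\to\sum_f|L_{f0}|^2e^{iE_fu}$, which gives the weak limit. By (3) we can choose $h=1$ on $(-\Lambda)\cup\{0\}$ with $h(E_j)=0$ for $j\ne0$. Equation (30) with $k=0$ then gives $h(K)L\Psi=L_{00}\Psi+O(g)$. The other two claims follow because $K\Psi=0$.

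*The creation terms in (30).* Let $1\le k\le n$, and let the support of $h$ avoid $-\mathcal Z_{k-1}$. If $k=n$, let it also avoid the Bohr frequencies. We claim that $F_m\Omega=0$ for $m<k$, and that $F_k\Omega$ is the $k$-photon vector with kernel

$$
(-1)^k\,h(-\nu)\,\mathcal A_{f0}(\nu,\nu_1,\dots,\nu_k),\qquad \nu=-E_f-\sum_l\nu_l. \tag{31}
$$

Through order $g^n$, Eq. (15) shows that $e^{i\tilde Ht}\tilde Le^{-i\tilde Ht}\Omega$ differs from $e^{i\tilde Ht}\tilde L\Omega$ only by a term with exactly $n$ photons. Consider a term of the latter series that has order at most $k$ and ends with fewer than $k$ photons. All its intermediate states also have fewer than $k$ photons, since reaching $k$ would use every power of $g$.

On those states the spectrum of $H_0$ lies in $-\mathcal Z_{k-1}$. The Fourier transform in $t$ of the term is the jump across the real axis of a product of resolvents of $H_0$. It is therefore supported in $-\mathcal Z_{k-1}$, and integration against $\hat h$ gives zero.

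Only the extremal term of order $k$ remains, and we compute it with $H_+$. Equation (17) gives $e^{\mathcal T}F\Omega=h(H_+)L\psi+O(g^{k+1})$, where for $k=n$ we use $F_0=0$. The factor $e^{\mathcal T}$ can be dropped because $F\Omega=O(g^k)$.

In the expansion of $h(H_+)$, only the final energy $z=E_f+\sum\nu_l$ can lie in the support of $h$. The coefficient of $g^k$ is thus the kernel of

$$
h(z)\sum_{m=0}^k\big(Lb^\dagger(z-H_0)^{-1}\big)^m\,L\,\big(-H_0^{-1}Lb^\dagger\big)^{k-m}\Omega .
$$

With $z=-\nu$ this is (31). The sum over $m$ places the photon $\nu$ at each position in (5).

*Proof of (ii).* Let the support of $h$ also avoid the Bohr frequencies, so that $F_0=0$. By (28) and (31),

$$
\|F_k^c\Psi\|^2\to\int|h(-\nu)|^2S_k^{(0)}(\nu)\,d\nu .
$$

If $k<n$, the terms $g^m\Psi\{F'_m\}$ in (30) are $O(g^{3/4}x)=o(g^k)$, so this is the only contribution.

If $k=n$, the term $m=1$ also contributes. The operator $F_1$ is linear in the field. Its annihilation part is negligible by (14) and $x_b=O(gx)$. The part $F_1^+$ containing a creator satisfies $F_1^+=F_1^+Q$, since $F_1\Omega=0$. Hence

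$$
h(K)L\Psi=g^nF_n^c\Psi+gF_1^+\Phi+o(g^n).
$$

First-order perturbation theory gives $F_1^+|j,\mathrm{vac}\rangle$ the kernel $-h(-\nu)\mathcal A_{fj}(\nu,\nu_1)$, with $\nu=E_j-E_f-\nu_1$. Normal ordering, together with (14), (25) and (27), then yields

$$
\|F_1^+\Phi\|^2=\sum_{j\neq0}q_j\int|h(-\nu)|^2S_1^{(j)}(\nu)\,d\nu+o(x^2).
$$

In the cross term $\langle F_n^c\Psi,F_1^+\Phi\rangle$, at least one annihilator acts on $\Phi$ after normal ordering, because $n\ge2$. This term is $O(gx)$ and contributes $o(g^{2n})$.

In both cases we obtain (10) with the weight $|h(-\nu)|^2$. Approximating the indicator of $[\nu_a,\nu_b]$ from above and below completes the proof.

*Proof of (iii).* Take $k=n-1$. Choose $h=1$ near $e_Y=E_f-E_j$, with support avoiding $-\mathcal Z_{n-2}$ and the other Bohr frequencies. Then

$$
h(K)L\Psi=L_{fj}\Psi\{R_{fj}\}+g^{n-1}F^c_{n-1}\Psi+o(g^{n-1}).
$$

By (28), the spectral measure of $K$ in $F_{n-1}^c\Psi$ converges weakly to that of $H_0$ in $F_{n-1}\Omega$, which has no atoms. Its weight in a window of width $O(g^2)$ therefore tends to zero. For the first vector, Eq. (29) at times $t\propto g^{-2}$ and Lévy's continuity theorem give (11). ∎

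## V. Fluorescence spectra of a two-level atom

Let $H_S=\frac\Delta2\sigma_z+\varepsilon(\sigma_++\sigma_-)$ up to a constant, with $\varepsilon>0$, and let $L=\sigma_-$. The dressed energies are $0$ and $E=\sqrt{\Delta^2+4\varepsilon^2}$. With $\mathbf c^2=1-\mathbf s^2=\frac12(1+\Delta/E)$ and $\mathbf{cs}=\varepsilon/E$,

$$
L=\mathbf{cs}\,(R_{11}-R_{00})+\mathbf c^2R_{01}-\mathbf s^2R_{10}.
$$

Because $L$ has rank one, the amplitudes (5) reduce to products of scalars:

$$
L(H_S+z)^{-1}L=\varrho(z)L,\qquad \varrho(z)=-\frac{\varepsilon}{z(z+E)}. \tag{32}
$$

Take a single band $\Lambda=[-\delta,\delta']$ with $J>0$ in its interior and $0<\delta<E<\delta'$. The laser then lies a distance $\delta$ above the edge, the red sideband is in the gap, and the blue sideband is in the band. This is the arrangement used in [3] to study the distance dependence. We assume that $E/\delta$ is not an integer. Then (c) holds with

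$$
n=\lceil E/\delta\rceil .
$$

We now show that the coefficients in (10) and (11) do not vanish, so that the orders found above are exact.

### A. The blue sideband

By (32),

$$
w_1=\frac{2\pi\mathbf s^4}{n!}\int dJ^n\,\Big[\sum_\pi\prod_{l=1}^{n-1}\varrho(\nu_{\pi(1)}+\dots+\nu_{\pi(l)})\Big]^2\delta\Big(E+\sum_l\nu_l\Big). \tag{33}
$$

On the shell, every $\nu_l\le(n-1)\delta-E<0$. All proper partial sums thus lie in $(-E,0)$, where $\varrho>0$. There is no cancellation, and $w_1>0$.

The blue sideband is therefore a Lorentzian with, to leading order,

$$
\text{weight}=\frac{g^{2n-2}\,w_1}{2\pi J(E)},\qquad \text{full width}=2\pi g^2\big[\mathbf c^4J(E)+4\mathbf c^2\mathbf s^2J(0)\big]. \tag{34}
$$

### B. The continuum

For $0<|\nu|<\delta$ the leading order is $g^2$, with

$$
S_1^{(0)}(\nu)=\frac{4\varepsilon^2\mathbf c^2\mathbf s^2\,J(-\nu)}{(E^2-\nu^2)^2}+\frac{4\varepsilon^2\mathbf s^4\,J(-E-\nu)}{\nu^2(E+\nu)^2}. \tag{35}
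$$

As a check, for constant $J$ and $\varepsilon\ll\Delta$ the first term is Mollow's weak-field inelastic spectrum away from its peaks [1].

For $(k-1)\delta<\nu<k\delta$, only $f=0$ contributes to $S_k^{(0)}$, and all the $\nu_l$ are negative. For $I\subset\{1,\dots,k\}$, write $\nu_I=\sum_{l\in I}\nu_l$. Set $u_\emptyset=v_\emptyset=1$ and

$$
u_I=\varrho(\nu_I)\sum_{l\in I}u_{I\setminus l},\qquad v_I=\varrho(-\nu_I)\sum_{l\in I}v_{I\setminus l},\qquad y_I=\sum_{I'\subset I}u_{I\setminus I'}\,v_{I'} .
$$

Grouping the orderings in (5) by the set $I'$ of photons emitted after $\nu$ gives $\mathcal A_{00}=-\mathbf{cs}\,y_{\{1,\dots,k\}}$.

The terms of this sum have different signs, but it can be rearranged. Introduce commuting variables with $z_l^2=0$, and the generating functions

$$
u(t)=e^{Et/2}\sum_Iu_I\prod_{l\in I}z_le^{\nu_lt},\qquad v(t)=e^{-Et/2}\sum_Iv_I\prod_{l\in I}z_le^{\nu_lt}.
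$$

By (32), both solve $\ddot u=qu$ with $q=E^2/4-\varepsilon\sum_lz_le^{\nu_lt}$. Their product $y=uv$ obeys the classical third-order equation $\dddot y=4q\dot y+2\dot qy$. Comparing coefficients,

$$
y_I=\frac{2\varepsilon}{E^2-\nu_I^2}\sum_{l\in I}\Big(2-\frac{\nu_l}{\nu_I}\Big)y_{I\setminus l},\qquad y_\emptyset=1. \tag{36}
$$

Every factor $2-\nu_l/\nu_I$ is positive, and for $k\le n$ every proper subset has $|\nu_I|<E$. Hence $y_{\{1,\dots,k\}}\ne0$, and $S_k^{(0)}>0$ throughout the $k$th step, with $\nu=E$ excluded.

For $\nu>(n-1)\delta$, the second term in (10) is

$$
p_1S_1^{(1)}(\nu)=\frac{w_1}{2\pi J(E)}\,\frac{4\varepsilon^2J(E-\nu)}{\nu^2(E-\nu)^2},
$$

which is positive up to $\nu=E+\delta$. The exact orders are therefore the following.

| Frequency | Component | Order of $\mu$ |
|---|---|---|
| $\nu\simeq-E$ | red sideband, in the gap | $1$, with weight $\mathbf s^4$ |
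| $\nu=0$ | elastic line | $1$, with weight $\mathbf c^2\mathbf s^2$ |
| $-\delta<\nu<\delta$, $\nu\ne0$ | two-photon continuum | $g^2$ |
| $(k-1)\delta<\nu<k\delta$, $k<n$ | $(k+1)$-photon continuum | $g^{2k}$ |
| $\nu\simeq E$ | blue sideband | $g^{2n-2}$ |
| $(n-1)\delta<\nu<E+\delta$, $\nu\ne E$ | last continuum | $g^{2n}$ |

## VI. An atom near a photonic band edge

For the cubic lattice of [3], with band center $A$ and half-width $B$, the correlation function is

$$
\alpha(t)=e^{-i(A-\omega_L)t}J_0^3(Bt/3),
$$

where $J_0$ is the Bessel function. It decays as $|t|^{-3/2}$, so (a) holds although its first moment is infinite. The spectral function is positive inside the band, and $J(\nu)\simeq J_e\sqrt{\nu+\delta}$ near the lower edge.

### A. Multiphoton thresholds

At a small distance $z$ above its lower edge, the $k$-fold convolution of $J$ behaves as $\beta_kz^{3k/2-1}$. Here $\beta_k=(J_e\sqrt\pi/2)^k/\Gamma(3k/2)$, with $\Gamma$ the Euler function. At this threshold all photon frequencies tend to $-\delta$, and (36) reduces to a product. For $k<n$ and $\nu\uparrow k\delta$,

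$$
S_k^{(0)}(\nu)\simeq\frac{\mathbf c^2\mathbf s^2\beta_k}{k!}\left[\frac{(2\varepsilon)^k(2k-1)!!}{\prod_{l=1}^k(E^2-l^2\delta^2)}\right]^2(k\delta-\nu)^{3k/2-1}. \tag{37}
$$

The edge below the laser thus has images at $\delta,2\delta,\dots$ above it, where the density of states need have no feature at all. In the same way, (33) gives for $E\uparrow n\delta$

$$
w_1\simeq\frac{2\pi\,\mathbf s^4\,n!\,\beta_n}{[(n-1)!]^4}\Big(\frac{\varepsilon}{\delta^2}\Big)^{2n-2}(n\delta-E)^{3n/2-1}. \tag{38}
$$

Each time the Rabi splitting passes a multiple of $\delta$, this coefficient vanishes and the blue sideband loses another factor $g^2$. In (37) and (38), the limit $g\to0$ is taken first.

### B. Spatial dependence

By (4), the signal at any fixed position is $\mu$ weighted by the continuous function $|\hat{\mathcal S}(\mathbf d,\nu)|^2$. In the effective mass approximation of [3], this factor falls as $d^{-2}$ in the band and as $d^{-2}e^{-2d/l}$ in the gap, where $l$ is the localization length. There are two consequences.

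- At fixed distance and small $g$, the red sideband is the only inelastic component of finite weight. It comes from virtual transitions out of $|0\rangle$, and it is evanescent.
- The propagating light contains no Mollow triplet at leading order. Its inelastic weight, including that of the central peak, is $O(g^2)$ relative to the elastic line. The relative weight of the blue sideband is of order $g^{2\lceil E/\delta\rceil-2}$.

## VII. Conclusions

We have obtained the stationary spectrum of a driven multilevel atom with a trapping dressed state, through order $g^{2n}$ in the continuum and $g^{2n-2}$ in the lines. Equations (10) and (11) have vanishing relative error wherever their coefficients are nonzero. They follow from the full Hamiltonian without a Born or Markov approximation or a finite memory time. For a two-level atom at a band edge they give a staircase spectrum, explicit threshold laws, and the weight and shape of the blue sideband.

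The results are asymptotic in $g$, and we have not estimated their rate of convergence. They assume a vacuum field and no other source of decoherence. Any additional band must be included in $\Lambda$ and may lower $n$. One-dimensional edges violate (a), and a two-level atom with both sidebands in gaps violates (c), so these cases are not covered.
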